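\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\cH}{\mathbf{H}}
\newcommand{\cG}{\mathbf{G}}

\begin{document}

\title{Finite volume holomorphic flows and Bott-Chern cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a holomorphic $\bC^*$-action of finite volume on a compact complex manifold splits the double complex of forms, up to acyclic summands, into shifted copies of the double complexes of the fixed components. The manifold need not be bimeromorphic to a K\"ahler one, and the flow may have cycles of orbits. This computes the Bott-Chern, Aeppli and Dolbeault groups and shows that the $\partial\db$-Lemma holds exactly when it holds on the fixed set. The same formula holds for integral cohomology.

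We also prove the Carrell-Lieberman vanishing theorem in this generality, and we show that $K$-equivalent compact complex manifolds have equivalent double complexes. In particular, the $\partial\db$-Lemma is a bimeromorphic invariant among manifolds with vanishing first Chern class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the approach of Harvey and Lawson to Morse theory \cite{HL}, a flow whose graph has finite volume gives an equation of currents $[\Delta]-P=dT$, where $\Delta$ is the diagonal and $P$ is the limit of the graphs. For Morse-Smale gradient flows this equation reduces the de Rham complex to a complex built on the critical points.

Cibotaru, Grandjean and Lawson \cite{CGL} found the holomorphic version of the equation. For weighted $\bC^*$-actions on projective bundles over an arbitrary complex manifold, they compute the limit of the graphs and show that it differs from the diagonal by a $\partial\db$-exact current. This raises the question of what the holomorphic version of the conclusion is. Does a finite volume holomorphic flow reduce Bott-Chern cohomology to that of the fixed set?

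We answer this for all compact complex manifolds. A holomorphic action of $\bC^*$ or $\bC$ on a compact complex manifold $X$ has \emph{finite volume} if its graph $\{(\lambda,x,\lambda\cdot x)\}$ has finite volume in $\bP^1\times X\times X$. The actions of \cite{CGL} over a compact base have this property. So do algebraic actions on complete varieties, and $\bC^*$-actions with a fixed point on connected compact K\"ahler manifolds \cite{So1}.

Let $\Omega(X)$ be the double complex of smooth complex forms, and put $A[k]^{p,q}:=A^{p-k,q-k}$ for a double complex $A$. A morphism of double complexes is an \emph{equivalence} if it induces isomorphisms in $\partial$- and $\db$-cohomology. It then also induces isomorphisms in Bott-Chern, Aeppli and de Rham cohomology and on the pages $E_r$, $r\geq1$, of the Fr\"olicher spectral sequence \cite{St1}. We call it \emph{geometric} if it is a rational combination of compositions of pull-backs, push-forwards and products with first Chern forms (Definition \ref{geom}). A geometric equivalence respects rational cohomology.

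\begin{theorem}\label{T1}
Let $\bC^*$ act with finite volume on a compact complex manifold $X$. Let $F_1,\ldots,F_m$ be the components of the fixed set, and let $d_i$ be the rank of the positive weight part of $TX|_{F_i}$. Then there exists a geometric equivalence
\[
(P_1,\ldots,P_m):\bigoplus_{i}\Omega(F_i)[d_i]\longrightarrow \Omega(X).
\]
Moreover, $H^k(X;\bZ)\simeq\bigoplus_i H^{k-2d_i}(F_i;\bZ)$ for all $k$.
\end{theorem}

In particular, every closed $(p,q)$-form $\omega$ on $X$ satisfies a double transgression formula
\begin{equation}\label{dt}
\omega-\sum_iP_i\omega_i=\partial\db T,
\end{equation}
where the $\omega_i$ are closed $(p-d_i,q-d_i)$-forms on the $F_i$, unique modulo $\partial\db$-exact forms. The $\partial\db$-Lemma is the injectivity of the map from Bott-Chern to de Rham cohomology, so we also get the following.

\begin{cor}
In Theorem \ref{T1}, $X$ satisfies the $\partial\db$-Lemma if and only if every $F_i$ does. The Fr\"olicher spectral sequence of $X$ degenerates at $E_r$ if and only if that of every $F_i$ does.
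\end{cor}

Theorem \ref{T1} has well-known ancestors. The formula for Betti numbers is due to Frankel \cite{Fr} for K\"ahler manifolds and to Bia{\l}ynicki-Birula \cite{BB} in the algebraic setting. Carrell-Sommese \cite{CS} and Fujiki \cite{Fu2} developed the analytic theory, including the formula for Hodge numbers under K\"ahler-type hypotheses. Two mechanisms are available in those settings. A moment map orders the fixed components, and purity of Hodge structures forces connecting homomorphisms to vanish. Neither is present here (see Example \ref{ex}).

The second result concerns flows which need not be semisimple.

\begin{theorem}\label{T2}
Let $G=(\bC^*)^a\times\bC^b$, with $b\leq 1$, act holomorphically on a compact complex manifold $X$, each factor acting with finite volume. Let $Z$ be the fixed set of $G$. Then
\[
H^{p,q}_{BC}(X)=H^{p,q}_{A}(X)=H^{p,q}_{\db}(X)=0\qquad\mbox{for } |p-q|>\dim Z.
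\]
\end{theorem}

For K\"ahler manifolds this is the theorem of Carrell and Lieberman \cite{CL}. On a connected compact K\"ahler manifold, the Zariski closure of the flow of a holomorphic vector field with a zero is a group of the above kind \cite{Fu1}.

The same method applies to a question in which no flow is given. Bott-Chern cohomology changes under blow-ups, and Liu and Rao \cite{LR} recently showed that even the $\partial\db$-Lemma is not a bimeromorphic invariant. We prove that nothing changes under crepant maps. Two connected compact complex manifolds $X$ and $X'$ are \emph{$K$-equivalent} if they have a common smooth modification $W$ on which the Jacobian divisors $K_{W/X}$ and $K_{W/X'}$ coincide.

\begin{theorem}\label{T3}
If $X$ and $X'$ are $K$-equivalent, then there exists a geometric equivalence $\Omega(X)\to\Omega(X')$, and $H^k(X;\bZ)\simeq H^k(X';\bZ)$ for all $k$.
\end{theorem}

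\begin{cor}\label{C3}
Let $X$ and $X'$ be bimeromorphic connected compact complex manifolds whose canonical bundles have non-negative degree on every compact curve. This holds, for example, if their real first Chern classes vanish. Then $X$ and $X'$ have isomorphic Bott-Chern, Aeppli, Dolbeault and integral cohomology groups. One satisfies the $\partial\db$-Lemma if and only if the other does.
\end{cor}

For projective manifolds, equality of Betti numbers goes back to Batyrev \cite{Ba1}, and equality of Hodge numbers to Kontsevich and Denef-Loeser \cite{DL}.

\medskip

We add some comments on the method. Its ingredients are known: the weak factorization theorem \cite{AKMW} and Stelzig's blow-up formula \cite{St2}. The use of weak factorization to compare invariants of smooth compact varieties is familiar from Bittner \cite{Bi} and Borisov-Libgober \cite{BL}. Ekedahl \cite{Ek} used split Grothendieck groups in that context to retain torsion. The invariant of Section \ref{S6} is Batyrev's stringy invariant \cite{Ba2} with different coefficients. We combine these in a Krull-Schmidt category of double complexes and geometric operators, where an identity of classes yields an actual equivalence.

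The results stop short of an explicit holomorphic Morse theory. The operators $P_i$ are not canonical, and we do not express them through the limit of the graphs. We obtain no statement about Chow groups. We also do not know whether the existence of both limits of every $\bC^*$-orbit already implies finite volume.

\section{Double complexes and geometric operators}\label{S2}

From now on, manifolds are compact and complex. Double complexes are bounded and defined over $\bC$.

Every double complex is a direct sum of \emph{squares} and \emph{zigzags} \cite{KQ,St1}. A square has a basis $a,\partial a,\db a,\partial\db a$, and all its cohomologies vanish. A zigzag is a finite staircase of one-dimensional spaces, joined alternately by $\partial$ and $\db$, on which $\partial\db=0$. The complex $\Omega(X)$ contains finitely many zigzags, and so does the complex $\mathcal D(X)$ of currents, graded by bidegree.

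Let $\cH$ be the category of double complexes with finitely many zigzags, with morphisms taken modulo those that factor through a sum of squares. Every object is isomorphic in $\cH$ to a finite sum of zigzags. Hence the morphism spaces of $\cH$ are finite dimensional.

\begin{lem}
A morphism is invertible in $\cH$ if and only if it is an equivalence.
\end{lem}

\begin{proof}
Squares have no cohomology, so invertible morphisms are equivalences. Conversely, it suffices to consider an equivalence $f:A\to B$ between finite sums of zigzags. By \cite{St1} it is bijective on Bott-Chern and Aeppli cohomology. As $\partial\db=0$, these groups are $\ker\partial\cap\ker\db$ and the quotient by $\operatorname{im}\partial+\operatorname{im}\db$, respectively. By boundedness, injectivity on the first makes $f$ injective, and surjectivity on the second makes $f$ surjective.
\end{proof}

The inclusion $\Omega(X)\subset\mathcal D(X)$ is an equivalence by the Dolbeault Lemma. So a holomorphic map $f:Y\to X$ of connected manifolds, and the first Chern form $h$ of a Hermitian holomorphic line bundle on $X$, define morphisms in $\cH$:
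\begin{gather*}
f^*:\Omega(X)\to\Omega(Y),\qquad f_*:\Omega(Y)[\dim X-\dim Y]\to\Omega(X),\\
h\wedge:\Omega(X)[1]\to\Omega(X).
\end{gather*}

\begin{definition}\label{geom}
Consider finite sums of complexes $\Omega(X)[k]$ with $X$ connected. A morphism in $\cH$ between two such sums is \emph{geometric} if its matrix entries are $\bQ$-linear combinations of compositions of shifts of the above morphisms. Let $\cG$ be the category of such formal sums, whose morphisms are the $\bC$-linear combinations of geometric ones.
\end{definition}

The category $\cG$ is additive and has finite dimensional morphism spaces. Its idempotent completion is therefore a Krull-Schmidt category: every object is a finite sum of indecomposables, unique up to order and isomorphism. Let $R$ be the Grothendieck group of this completion with respect to direct sums. It is free abelian on the indecomposables.

Let $\bL$ act on $R$ by the shift $[1]$. A non-zero idempotent in $\cH$ lifts to a non-zero idempotent of a finite sum of zigzags. Its image has non-zero Bott-Chern cohomology, concentrated in finitely many bidegrees. So no indecomposable is isomorphic to a non-trivial shift of itself, and $R$ is a free $\bZ[\bL^{\pm1}]$-module.

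\begin{lem}\label{cancel}
If two objects $A,B$ of $\cG$ have the same class in $R$, then there exists a geometric equivalence $A\to B$.
\end{lem}

\begin{proof}
By the Krull-Schmidt property there is an isomorphism $\sum c_ig_i$ with $c_i\in\bC$ and $g_i$ geometric. Being an equivalence means that finitely many determinants, polynomial in the $c_i$, do not vanish. The set of such coefficient vectors is Zariski open and non-empty, so it contains a rational point.
\end{proof}

Similarly, let $R_{\bZ}$ be the Grothendieck group of finitely generated graded abelian groups with respect to direct sums, with $\bL$ raising degrees by two. It is a free $\bZ[\bL^{\pm1}]$-module, and groups with the same class are isomorphic. Put
\[
\mathfrak h(X):=\bigl([\Omega(X)],\,[H^*(X;\bZ)]\bigr)\in R\oplus R_{\bZ}.
\]
We also write $\langle r\rangle:=1+\bL+\cdots+\bL^{r-1}$, with $\langle0\rangle=0$.

\begin{prop}\label{blow}
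If $E\to C$ is a holomorphic vector bundle of rank $r$, then
\begin{equation}\label{pb}
\mathfrak h(\bP(E))=\langle r\rangle\,\mathfrak h(C).
\end{equation}
If $Y'$ is the blow-up of $Y$ along a submanifold $C$ of codimension $r$, then
\begin{equation}\label{bl}
\mathfrak h(Y')=\mathfrak h(Y)+(\langle r\rangle-1)\,\mathfrak h(C).
\end{equation}
\end{prop}

For $r=0$ we understand that $\bP(E)$ is empty and that $Y'=Y\setminus C$.

\begin{proof}
The case $r=0$ is clear, and the formulas for integral cohomology are classical.

Let $p:\bP(E)\to C$ be the projection and $h$ a Chern form of $\mathcal O(1)$. By the projective bundle formula of \cite{St2},
\begin{equation}\label{phi}
(h^i\wedge p^*)_{0\leq i<r}:\bigoplus_{i=0}^{r-1}\Omega(C)[i]\to\Omega(\bP(E))
\end{equation}
is an equivalence. The geometric morphism $(p_*(h^{r-1-i}\wedge\cdot))_{0\leq i<r}$ goes the other way. It is also an equivalence, because its composition with \eqref{phi} is triangular with identities on the diagonal.

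Now let $\pi:Y'\to Y$ be the blow-up, $N$ the normal bundle of $C$, and $j:\bP(N)\to Y'$ the exceptional divisor. The map $\pi_*$ is a left inverse of $\pi^*$ in $\cH$. By the blow-up formula of \cite{St2}, $j^*$ induces an equivalence
\[
\Omega(Y')/\pi^*\Omega(Y)\to\Omega(\bP(N))/p^*\Omega(C).
\]
Consequently
\begin{equation}\label{psi}
\bigl(\pi_*,\;p_*(h^{r-1-i}\wedge j^*\cdot)\bigr)_{1\leq i<r}:\Omega(Y')\to\mathcal D(Y)\oplus\bigoplus_{i=1}^{r-1}\Omega(C)[i]
\end{equation}
is an equivalence. Its transpose under Serre duality is the geometric morphism $\bigl(\pi^*,\,j_*(h^{k}\wedge p^*\cdot)\bigr)_{0\leq k\leq r-2}$, which is therefore an equivalence in the other direction.

In both cases we have geometric morphisms in both directions, whose two compositions are invertible in $\cH$. If an element of a unital subalgebra of a finite dimensional algebra is invertible in the algebra, then its inverse lies in the subalgebra. So both compositions are invertible in $\cG$, and the two objects are isomorphic there.
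\end{proof}

\section{Finite volume actions and weak factorization}\label{S3}

In this section $G$ is $\bC^*$ or $\bC$. By Bishop's theorem, an action has finite volume if and only if the closure of its graph in $\bP^1\times X\times X$ is analytic. These are the meromorphic actions of \cite{Fu1,Fu2}.

Analyticity of the closure passes to invariant submanifolds. It also passes to equivariantly bimeromorphic manifolds, by taking strict transforms and proper images. Finally, it implies that every orbit map extends to a holomorphic map $\bP^1\to X$. The image of $\infty$ is a fixed point.

We use the weak factorization theorem in the following form (\cite[Theorem 0.3.1]{AKMW}, see also \cite{AT}).

\begin{theorem}[Abramovich-Karu-Matsuki-W{\l}odarczyk]\label{wf}
Let $X_1\dashrightarrow X_2$ be a bimeromorphic map of connected compact complex manifolds, which is an isomorphism on a dense Zariski open set $U$. It factors through manifolds $X_1=V_0,V_1,\ldots,V_l=X_2$ containing $U$. Each step is a blow-up, or the inverse of a blow-up, along a smooth center disjoint from $U$. One can arrange the following.
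\begin{itemize}
\item[(i)] For some $i_0$, the maps $V_i\to X_1$ are holomorphic for $i\leq i_0$, and the maps $V_i\to X_2$ are holomorphic for $i\geq i_0$.
\item[(ii)] If $X_1\setminus U$ and $X_2\setminus U$ are simple normal crossing divisors, then so is every $V_i\setminus U$, and the centers have normal crossings with these divisors.
\item[(iii)] If the map is equivariant for a group preserving $U$, then the factorization is equivariant.
\end{itemize}
\end{theorem}

Blowing up one component at a time, we may take the centers connected. They remain invariant if the group is connected.

A \emph{ruled model} is a manifold $\bP(E)$, where $E\to Q$ is a holomorphic bundle of rank two over a connected manifold, and $G$ acts trivially on $Q$, linearly on $E$ and non-trivially on $\bP(E)$. The next result is a form of the generic quotient construction of \cite{Fu1}.

\begin{prop}\label{ruled}
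A connected manifold $X$ with a non-trivial finite volume action of $G$ is equivariantly bimeromorphic to a ruled model.
\end{prop}

\begin{proof}
Project the closure of the graph to $X\times X$. The image is an irreducible analytic set of dimension $\dim X+1$. Its fiber over a general point $x$ of the first factor is the curve $\overline{Gx}$. By the flattening theorem \cite{Hi}, $x\mapsto\overline{Gx}$ is a meromorphic map from $X$ to the space of compact $1$-cycles of $X$.

Let $Q$ be a desingularization of its compact image. Resolving the map equivariantly, we get a smooth equivariant modification $X'$ of $X$ and a $G$-invariant holomorphic map $f:X'\to Q$. A general fiber of $f$ is smooth and is the closure of one orbit. It is therefore a copy of $\bP^1$ with a non-trivial action.

If $G=\bC$, this fiber has one fixed point. If $G=\bC^*$, it has exactly one fixed point of positive weight. In either case the component $D$ of the fixed set that contains these points is an invariant divisor of degree one on the general fiber. For $G=\bC^*$ we use here that the normal weight is constant along $D$.

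The coherent sheaf $f_*\mathcal O(D)$ has generic rank two, and $G$ acts on it $\mathcal O_Q$-linearly. After a modification of $Q$, its pull-back modulo torsion is locally free. Let $E$ be the dual of this bundle. The fiberwise linear system of $D$ gives an equivariant meromorphic map $X'\dashrightarrow\bP(E)$. It is an isomorphism on general fibers, hence bimeromorphic.
\end{proof}

\begin{cor}\label{ind}
Let $\delta$ be an invariant of manifolds with a finite volume $G$-action, with values in an abelian group and additive on disjoint unions. Suppose that
\begin{itemize}
\item[(a)] $\delta$ vanishes for trivial actions and for ruled models;
\item[(b)] $\delta(Y')=\delta(Y)$ whenever $Y'$ is the blow-up of $Y$ along a connected invariant submanifold $C$ with $\delta(C)=0$.
\end{itemize}
Then $\delta$ vanishes identically.
\end{cor}

\begin{proof}
We use induction on the dimension. Let $X$ be connected, with a non-trivial action. By Proposition \ref{ruled} and Theorem \ref{wf}(iii), it is joined to a ruled model by equivariant blow-ups and blow-downs. All the intermediate manifolds and all the centers carry finite volume actions. The centers have smaller dimension, so $\delta$ vanishes on them. Now apply (b) and (a).
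\end{proof}

\section{The fixed point formula}\label{S4}

For a $\bC^*$-action on $Y$, put
\[
\mathfrak b(Y):=\sum_F\bL^{d(F)}\mathfrak h(F).
\]
Here $F$ runs over the fixed components and $d(F)$ is the number of positive weights on $TY|_F$, counted with multiplicity. The action can be linearized near each fixed point. So the fixed components are smooth and meet invariant submanifolds cleanly.

\begin{lem}\label{bblow}
If $Y'$ is the blow-up of $Y$ along a connected invariant submanifold $C$ of codimension $r\geq1$, then
\[
\mathfrak b(Y')=\mathfrak b(Y)+(\langle r\rangle-1)\,\mathfrak b(C).
\]
\end{lem}

\begin{proof}
Let $S$ be a fixed component of $C$, with $e$ positive weights on $TC|_S$. Decompose the normal bundle of $C$ along $S$ into weight bundles $N_w$ of ranks $r_w$. Put $r_{>w}:=\sum_{w'>w}r_{w'}$ and $r_+:=r_{>0}$.

The fixed components of $Y'$ are the non-empty strict transforms of those of $Y$, together with the manifolds $\bP(N_w)$ for all $S$ and all $w\neq0$ with $r_w>0$. We compute the contribution of $S$ to $\mathfrak b(Y')-\mathfrak b(Y)$ as a multiple of $\bL^e\mathfrak h(S)$.

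The fixed component $F$ of $Y$ containing $S$ has $d(F)=e+r_+$. It is blown up along $S$, which has codimension $r_0$ in $F$. By \eqref{bl}, this contributes
\[
\bL^{r_+}(\langle r_0\rangle-1).
\]

Along $\bP(N_w)$, the non-zero weights of $TY'$ are those of $TC|_S$, the differences $w'-w$ with multiplicity $r_{w'}$ for $w'\neq w$, and the weight $w$ normal to the exceptional divisor. By \eqref{pb}, the components with $w>0$ contribute
\[
\sum_{w>0}\bL^{1+r_{>w}}\langle r_w\rangle=\bL\langle r_+\rangle,
\]
and those with $w<0$ contribute
\[
\sum_{w<0}\bL^{r_{>w}}\langle r_w\rangle=\langle r\rangle-\langle r_++r_0\rangle.
\]
We have $\bL\langle r_+\rangle-\bL^{r_+}=\langle r_+\rangle-1$ and $\langle r_+\rangle+\bL^{r_+}\langle r_0\rangle=\langle r_++r_0\rangle$. So the three contributions add up to $\langle r\rangle-1$. Summing over $S$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
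We apply Corollary \ref{ind} to $\delta=\mathfrak h-\mathfrak b$. Condition (b) follows from \eqref{bl} and Lemma \ref{bblow}, and $\delta$ vanishes for trivial actions.

In a ruled model, $E$ is the sum of two line bundles with different weights. The fixed set of $\bP(E)$ consists of two copies of $Q$, with $d=0$ and $d=1$. Hence $\mathfrak b(\bP(E))=(1+\bL)\mathfrak h(Q)$, which equals $\mathfrak h(\bP(E))$ by \eqref{pb}.

It follows that $\mathfrak h(X)=\sum_i\bL^{d_i}\mathfrak h(F_i)$. By Lemma \ref{cancel}, the component in $R$ gives the geometric equivalence. The component in $R_{\bZ}$ gives the statement on integral cohomology.
\end{proof}

\begin{example}\label{ex}
There are smooth complete varieties with an algebraic $\bC^*$-action and a closed chain of orbits, each ending at the fixed point where the next one begins \cite{Ju} (see also \cite{So2}). No ordering of the fixed components is then compatible with the flow. The product of such a variety with the Iwasawa threefold also violates the $\partial\db$-Lemma, so it is not bimeromorphic to a K\"ahler manifold. Theorem \ref{T1} applies to this product and to every manifold equivariantly bimeromorphic to it.
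\end{example}

\begin{example}
The existence of a fixed point cannot replace the finite volume hypothesis. Let $\bC^*$ act on the Hopf surface $(\bC^2\setminus0)/(z\sim2z)$ by $(z_1,z_2)\mapsto(\lambda z_1,z_2)$. The fixed set is the elliptic curve $z_1=0$, with $d=1$. The formula would give $H^0=0$.
\end{example}

\section{Holomorphic vector fields}\label{S5}

Let $\bC$ act on $Y$ with generating vector field $V$. The operator $d_V:=\db+\iota_V$ has square zero and raises $q-p$ by one. Denote by $H^m_V(Y)$ its cohomology in degree $q-p=m$.

The subcomplexes $\bigoplus_{p\leq k}\Omega^{p,*}(Y)$ form a finite filtration whose graded complex is the Dolbeault complex. Hence currents compute the same groups, and
\begin{equation}\label{ineq}
\dim H^m_V(Y)\leq\sum_{q-p=m}\dim H^{p,q}_{\db}(Y).
\end{equation}

\begin{prop}\label{deg}
If the action has finite volume, then \eqref{ineq} is an equality for all $m$.
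\end{prop}

\begin{proof}
Put $\delta(Y):=\sum_{p,q}\dim H^{p,q}_{\db}(Y)-\sum_m\dim H_V^m(Y)$. It suffices to prove that $\delta=0$.

Suppose that the action lifts to a holomorphic line bundle with Chern form $h$. Then there is a smooth function $\mu$ such that $\tilde h:=h+\mu$ is $d_V$-closed. Up to a constant factor, $\mu$ is the difference between the Lie derivative and the Chern covariant derivative along $V$ \cite{Bo}. This applies to $\mathcal O(1)$ on the projectivization of an equivariant bundle.

Replace $h$ by $\tilde h$ in \eqref{phi} and \eqref{psi}. Equivariant pull-backs and push-forwards commute with $\iota_V$, so the resulting maps commute with $d_V$. They preserve the filtrations, and on the graded complexes they induce the original maps. They are therefore isomorphisms in $d_V$-cohomology. Thus
\[
\delta(\bP(E))=r\,\delta(C),\qquad \delta(Y')=\delta(Y)+(r-1)\,\delta(C).
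\]
Since $\delta=0$ when $V=0$, Corollary \ref{ind} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The shift $[d]$ does not change $p-q$, and the fixed components of one factor of $G$ are invariant under the other factors. Applying Theorem \ref{T1} successively to the factors $\bC^*$, we reduce to the case $G=\bC$, with a possibly trivial action.

The group $H^m_V(X)$ is the hypercohomology of the Koszul complex
\[
\Omega^n_X\xrightarrow{\iota_V}\cdots\xrightarrow{\iota_V}\Omega^1_X\xrightarrow{\iota_V}\mathcal O_X
\]
of holomorphic forms, placed in degrees $-n,\ldots,0$. Its cohomology sheaves are coherent and supported on $Z$. Hence $H_V^m(X)=0$ for $m>\dim Z$. By Proposition \ref{deg}, $H^{p,q}_{\db}(X)=0$ for $q-p>\dim Z$. Serre duality and conjugation then show that both $\db$- and $\partial$-cohomology vanish for $|p-q|>\dim Z$.

Along a zigzag the number $p-q$ is monotone, and each endpoint contributes to $\partial$- or $\db$-cohomology. So every zigzag of $\Omega(X)$ lies in the band $|p-q|\leq\dim Z$. The Bott-Chern and Aeppli groups therefore vanish outside this band.
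\end{proof}

\section{Crepant bimeromorphic maps}\label{S6}

Let $D=\sum_ja_jD_j$ be a simple normal crossing divisor on $Y$, with integers $a_j\geq0$. For a set $J$ of indices put $D_J:=\bigcap_{j\in J}D_j$, with $D_\emptyset=Y$, and
\[
x_j:=\frac1{\langle a_j+1\rangle}-1,\qquad x_J:=\prod_{j\in J}x_j.
\]
Following \cite{Ba2}, define
\[
\mathfrak s(Y,D):=\sum_Jx_J\,\mathfrak h(D_J)\in(R\oplus R_{\bZ})\otimes_{\bZ[\bL^{\pm1}]}\bQ(\bL).
\]
Components with $a_j=0$ have $x_j=0$, so they can be added or omitted freely. In particular $\mathfrak s(Y,0)=\mathfrak h(Y)$.

\begin{lem}\label{str}
Let $\pi:Y'\to Y$ be the blow-up of a connected submanifold $C$ having normal crossings with $\bigcup_j D_j$. Then
\[
\mathfrak s(Y',\pi^*D+K_{Y'/Y})=\mathfrak s(Y,D).
\]
\end{lem}

\begin{proof}
Let $r$ be the codimension of $C$, and let $I$ be the set of indices $i$ with $C\subset D_i$. The exceptional divisor has coefficient $a_0$, where $a_0+1=r+\sum_{i\in I}a_i$. Let $x_0$ be the corresponding factor.

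Write $J=K\cup M$ with $K\subset I$ and $M\cap I=\emptyset$. Then $C\cap D_J=C\cap D_M=:C_M$ has codimension $r-|K|$ in $D_J$. The intersection of the strict transforms indexed by $J$ is the blow-up of $D_J$ along $C_M$. It meets the exceptional divisor in the projectivized normal bundle of $C_M$ in $D_J$. By Proposition \ref{blow}, the difference between the two sides of the lemma is
\begin{equation}\label{diff}
\sum_Mx_M\,\mathfrak h(C_M)\Bigl((1+x_0)\sum_{K\subset I}x_K\langle r-|K|\rangle-\prod_{i\in I}(1+x_i)\Bigr).
\end{equation}
Since $\bL+x_i=\bL^{a_i+1}(1+x_i)$, we have
\begin{align*}
\sum_{K\subset I}x_K\langle r-|K|\rangle
&=\frac{\bL^{r-|I|}\prod_{i\in I}(\bL+x_i)-\prod_{i\in I}(1+x_i)}{\bL-1}\\
&=\langle a_0+1\rangle\prod_{i\in I}(1+x_i).
\end{align*}
As $1+x_0=\langle a_0+1\rangle^{-1}$, every term of \eqref{diff} vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
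Let $U$ be a dense Zariski open set on which $X\dashrightarrow X'$ is an isomorphism. By embedded resolution \cite{BM}, there is a modification $X_1\to X$, trivial over $U$, such that $X_1\setminus U$ is a simple normal crossing divisor. It is a composition of blow-ups whose smooth centers have normal crossings with the exceptional divisors already created. Choose $X_2\to X'$ in the same way. Lemma \ref{str} gives
\[
\mathfrak h(X)=\mathfrak s(X_1,K_{X_1/X}),\qquad \mathfrak h(X')=\mathfrak s(X_2,K_{X_2/X'}).
\]

Factor $X_1\dashrightarrow X_2$ as in Theorem \ref{wf}(i) and (ii). For $i\leq i_0$, the divisor $K_{V_i/X}$ is effective and supported in $V_i\setminus U$. By Lemma \ref{str} and the chain rule for Jacobians, $\mathfrak s(V_i,K_{V_i/X})$ is independent of $i\leq i_0$. Likewise, $\mathfrak s(V_i,K_{V_i/X'})$ is independent of $i\geq i_0$.

On a manifold dominating both $V_{i_0}$ and $W$, the divisors $K_{V_{i_0}/X}-K_{V_{i_0}/X'}$ and $K_{W/X}-K_{W/X'}=0$ have the same pull-back. So $K_{V_{i_0}/X}=K_{V_{i_0}/X'}$, and $\mathfrak h(X)=\mathfrak h(X')$ after tensoring with $\bQ(\bL)$. Since $R\oplus R_{\bZ}$ is a free $\bZ[\bL^{\pm1}]$-module, the equality holds before tensoring. Lemma \ref{cancel} finishes the proof.
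\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
We recall the standard argument showing that $X$ and $X'$ are $K$-equivalent. Take a common smooth modification $f:W\to X$, $f':W\to X'$ with $f$ projective, and put $B:=K_{W/X'}-K_{W/X}$.

The divisor $f_*B=f_*K_{W/X'}$ is effective. For every curve $\Gamma$ contracted by $f$ we have $-B\cdot\Gamma=K_{X'}\cdot f'_*\Gamma\geq0$. The negativity lemma (\cite[Lemma 3.39]{KM}, and \cite{Wa} for complex spaces) says that these two properties imply $B\geq0$.

Effectivity of $B$ does not depend on the choice of $W$. Exchanging $X$ and $X'$ therefore gives $B=0$, and Theorem \ref{T3} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki, J. W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem{AT} D. Abramovich, M. Temkin, \emph{Functorial factorization of birational maps for qe schemes in characteristic 0}, Algebra Number Theory 13 (2019).

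\bibitem{Ba1} V. Batyrev, \emph{Birational Calabi-Yau $n$-folds have equal Betti numbers}, in New Trends in Algebraic Geometry, Cambridge Univ. Press, 1999.

\bibitem{Ba2} V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, in Integrable Systems and Algebraic Geometry, World Scientific, 1998.

\bibitem{BB} A. Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973); \emph{On fixed points of torus actions on projective varieties}, Bull. Acad. Polon. Sci. 22 (1974).

\bibitem{BM} E. Bierstone, P. Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. 128 (1997).

\bibitem{Bi} F. Bittner, \emph{The universal Euler characteristic for varieties of characteristic zero}, Compos. Math. 140 (2004).

\bibitem{BL} L. Borisov, A. Libgober, \emph{Elliptic genera of singular varieties}, Duke Math. J. 116 (2003).

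\bibitem{Bo} R. Bott, \emph{A residue formula for holomorphic vector-fields}, J. Differential Geom. 1 (1967).

\bibitem{CL} J. Carrell, D. Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. 21 (1973).

\bibitem{CS} J. Carrell, A. Sommese, \emph{Some topological aspects of $\bC^*$ actions on compact Kaehler manifolds}, Comment. Math. Helv. 54 (1979).

\bibitem{CGL} D. Cibotaru, V. Grandjean, B. Lawson, \emph{Double transgressions and Bott-Chern Duality}, arXiv preprint, 2020.

\bibitem{DL} J. Denef, F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999).

\bibitem{Ek} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv preprint, 2009.

\bibitem{Fr} T. Frankel, \emph{Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. 70 (1959).

\bibitem{Fu1} A. Fujiki, \emph{On automorphism groups of compact K\"ahler manifolds}, Invent. Math. 44 (1978).

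\bibitem{Fu2} A. Fujiki, \emph{Fixed points of the actions on compact K\"ahler manifolds}, Publ. RIMS 15 (1979).

\bibitem{HL} F. R. Harvey, H. B. Lawson, \emph{Finite volume flows and Morse theory}, Ann. of Math. 153 (2001).

\bibitem{Hi} H. Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).

\bibitem{Ju} J. Jurkiewicz, \emph{An example of algebraic torus action which determines the nonfiltrable decomposition}, Bull. Acad. Polon. Sci. 25 (1977).

\bibitem{KQ} M. Khovanov, Y. Qi, \emph{A faithful braid group action on the stable category of tricomplexes}, SIGMA 16 (2020).

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.

\bibitem{LR} W. Liu, S. Rao, \emph{Bimeromorphic invariance of $\partial\db$-property and blow-up formulae I: counterexamples and derived category approach}, arXiv:2609.23469.

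\bibitem{So1} A. Sommese, \emph{Extension theorems for reductive group actions on compact Kaehler manifolds}, Math. Ann. 218 (1975).

\bibitem{So2} A. Sommese, \emph{Some examples of $\bC^*$ actions}, in Group Actions and Vector Fields, Lecture Notes in Math. 956, 1982.

\bibitem{St1} J. Stelzig, \emph{On the structure of double complexes}, J. London Math. Soc. 104 (2021).

\bibitem{St2} J. Stelzig, \emph{The double complex of a blow-up}, Int. Math. Res. Not. (2021).

\bibitem{Wa} J. Wang, \emph{On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, Ann. Fac. Sci. Toulouse Math. 30 (2021).

\end{thebibliography}

\end{document}
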